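\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\ku}{\mathcal{U}}
\newcommand{\kw}{\mathcal{W}}
\newcommand{\kx}{\mathcal{X}}
\newcommand{\kz}{\mathcal{Z}}
\newcommand{\GIT}{/\!\!/}
\newcommand{\isom}{\cong}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
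\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Slodowy Slices and Convergent Poisson Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehn, Namikawa and Sorger determined which Slodowy slices are universal among the Poisson
deformations of their central fibre over Artinian bases. We prove that these slices are universal
over all complex analytic base germs, near the whole central fibre and with no condition on the
total space. This follows from a Poisson analogue of Grauert's theorem: every analytic Poisson germ
and every affine Poisson scheme with finitely many symplectic leaves has a convergent
semi-universal Poisson deformation.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to remove the word `formally' from the theorem of Lehn,
Namikawa and Sorger on Slodowy slices. The second, on which the first depends, is to construct
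convergent semi-universal deformations of Poisson spaces with finitely many symplectic leaves.
The singularities of such spaces are in general not isolated.

(1) Let $\g$ be a simple complex Lie algebra with adjoint group $G$, and let $x,h,y$ be an
$\mathfrak{sl}_2$-triplet in $\g$. The adjoint quotient restricts to a flat map
$\varphi_S:S\to\g\GIT G$ on the Slodowy slice $S=x+\Ker(\ad y)$. This map is a Poisson deformation
of the variety $S_0$ of nilpotent elements in $S$. If $\g$ is simply laced and $x$ is subregular,
then $S_0$ is a Kleinian surface, and by Brieskorn's theorem \cite{Brieskorn,Slodowy} the germ of
$\varphi_S$ is its semi-universal deformation. For arbitrary orbits one has the following result
\cite[Theorems 1.2 and 1.3]{LNS}.

\begin{theorem}\label{th:LNS} {\em (Lehn-Namikawa-Sorger)} --- For non-regular $x$, the family
$\varphi_S$ is a formally universal Poisson deformation of $S_0$ exactly when $x$ lies in none of
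the following orbits:
\begin{itemize}
\item the subregular orbits in types $B_n$ and $F_4$,
\item the orbits with two Jordan blocks in type $C_n$,
\item the orbits of dimension $8$ and $10$ in type $G_2$.
\end{itemize}
\end{theorem}

Formal universality refers to deformations over Artinian bases only, whereas Brieskorn's theorem
applies to all analytic families. In the introduction of \cite{LNS} it is left open which
conditions on the total space would allow one to go beyond Artinian bases. One sufficient condition
is known. If the family is affine algebraic and the contracting $\IC^*$-action extends to its total
space and base with positive weights, then the formal classifying data are polynomial. This is due
to Namikawa \cite{Nam1}; see Losev \cite{Losev}, and for slices Ambrosio, Carnovale, Esposito and
Topley \cite{ACET}. The latter article and \cite{AT} also contain equivariant and quantum versions
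in this graded setting. We show that in the analytic category no condition is needed.

\begin{theorem}\label{th:Slodowy} --- Let $x$ be a non-regular nilpotent element. The following
are equivalent.
\begin{enumerate}
\item The orbit of $x$ is not listed in Theorem \ref{th:LNS}.
\item The germ $(S,x)\to(\g\GIT G,0)$ is universal among the Poisson deformations of the analytic
germ $(S_0,x)$ over arbitrary germs of complex spaces.
\item For every analytic Poisson deformation $\kx\to T$ of $S_0$ over a germ of a complex space
there is a unique holomorphic map germ $(T,0)\to(\g\GIT G,0)$ such that $\kx$ and
$T\times_{\g\GIT G}S$ are isomorphic, as Poisson deformations, on neighbourhoods of the whole
central fibre $S_0$.
\end{enumerate}
\end{theorem}

The base $T$ may be singular and non-reduced. One has to pass to neighbourhoods in (3), because
closed subsets disjoint from $S_0$ can be removed from $\kx$. One also has to allow analytic
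isomorphisms: even for affine algebraic families over $\IA^1$ the statement fails in the \'etale
topology (Proposition \ref{prop:Etale}).

(2) Grauert \cite{Grauert} proved that a germ of a complex space has a convergent semi-universal
deformation whenever its space of first order deformations is finite dimensional. The literal
analogue for Poisson germs is false (Proposition \ref{prop:SmallDivisors}). It becomes true under
a geometric finiteness hypothesis. The definitions are given in section \ref{sec:Def}.

\begin{theorem}\label{th:Grauert} --- Let $X$ be a germ of a complex analytic Poisson space, or an
affine Poisson scheme of finite type over $\IC$. If $X$ has finitely many symplectic leaves, then
$X$ has a semi-universal analytic Poisson deformation over a finite dimensional germ of a complex
space.
\end{theorem}

Here $X$ need not be reduced, normal or quasi-homogeneous. For symplectic varieties in the sense of
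Beauville \cite{Beauville} one can say more. An affine symplectic variety is \emph{conical} if it
has a $\IC^*$-action with positive weights for which the symplectic form has positive weight.

\begin{theorem}\label{th:Symplectic} ---
\begin{enumerate}
\item Every affine symplectic variety, and the analytic germ of any symplectic variety at any
point, has a universal analytic Poisson deformation.
\item Let $X$ be a conical symplectic variety with vertex $0$. For an algebraic Poisson deformation
of $X$ over a smooth pointed variety the following are equivalent: it is formally universal; it is
the universal analytic Poisson deformation of $X$; its germ is the universal analytic Poisson
deformation of $(X,0)$.
\end{enumerate}
\end{theorem}

In particular, the formally universal family $\kx\to\IA^d$ that Namikawa constructed for a conical
symplectic variety (\cite[Theorem 5.5]{Nam1}, see also \cite{Nam2}) is universal over all analytic
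base germs. This also covers $S_0$ in the exceptional cases of Theorem \ref{th:LNS}. The closest
earlier convergence result that we know is Garay's isochore versal deformation theorem
\cite{Garay}. It treats isolated hypersurface singularities together with a volume form, and thus
concerns the subregular case of Theorem \ref{th:Slodowy}\,(2).

The proofs use the hypothesis on the leaves only to find spheres that are transverse to the
Hamiltonian flows. In section \ref{sec:Flows} we use these flows, together with the bump method of
Andreotti and Grauert \cite{AG}, to carry deformations and isomorphisms across such spheres. This
reduces the problem to a fixed closed ball. There we describe deformations by Maurer-Cartan
elements on a Tate resolution (section \ref{sec:MC}), following the description of Poisson
structures by Fresse \cite{Fresse} and by Herbig, Herden and Seaton \cite{HHS}. The Maurer-Cartan
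equation contains derivatives of the unknowns, so the approximation theorems of Artin and Grauert
do not apply to it. The main point is that transversality makes its linearisation an elliptic
complex of Toeplitz operators (section \ref{sec:Elliptic}). The idea of treating holomorphic
differential operators in this way is due to Boutet de Monvel and Malgrange \cite{Boutet,BM}; for
the link between finitely many leaves and holonomic systems see Etingof and Schedler \cite{ES}.
Kuranishi's method \cite{Kuranishi} then gives Theorem \ref{th:Grauert} in section
\ref{sec:Kuranishi}. The other two theorems are deduced in section \ref{sec:Symplectic}.

\section{Poisson deformations}\label{sec:Def}

Complex spaces are Hausdorff, second countable and possibly non-reduced. The letter $T$ denotes a
germ $(T,0)$ of a complex space, and $\gm$ the maximal ideal of $\ko_{T,0}$. We put
$T_\epsilon=\Spec\IC[\epsilon]/(\epsilon^2)$.

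Let $X$ be a complex space with a Poisson structure and let $K\subset X$ be a closed subset. A
\emph{Poisson deformation of $X$ along $K$} over $T$ consists of a flat holomorphic map
$\kx\to T$, an $\ko_T$-bilinear Poisson bracket on $\ko_\kx$, and a Poisson isomorphism of the
central fibre with an open neighbourhood of $K$ in $X$. We regard $\kx$ as a germ along $K$. Thus
an isomorphism of deformations is a Poisson isomorphism over $T$ between neighbourhoods of $K$
that induces the identity on the central fibre. Let $\PD_K(T)$ be the set of isomorphism classes.
Deformations of a germ correspond to the case where $K$ is a point, and deformations of $X$ to
the case $K=X$. Analytic deformations of a scheme are those of the associated complex space.

A deformation $\ku\in\PD_K(M)$ is \emph{semi-universal} if
\begin{itemize}
\item[(a)] the Kodaira-Spencer map $T_0M\to\PD_K(T_\epsilon)$ is bijective, and
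\item[(b)] for every $\kx\in\PD_K(T)$ and every closed subgerm $T'\subset T$, each map
$f':T'\to M$ with $f'^*\ku\isom\kx|_{T'}$ extends to a map $f:T\to M$ with $f^*\ku\isom\kx$.
\end{itemize}
Taking $T'=\{0\}$ one sees that every deformation is induced from $\ku$. If the inducing map is
always unique, $\ku$ is \emph{universal}.

We shall use three standard facts.
\begin{itemize}
\item[(A)] A closed Stein subspace $Z$ of a complex space has a basis of Stein neighbourhoods
(Siu \cite{Siu}). Hence Cartan's Theorem B holds for the germ of the ambient space along $Z$, and
along any compact subset of $Z$ with a basis of Stein neighbourhoods in $Z$.
\item[(B)] Holomorphic vector fields on complex spaces have local flows \cite{Kaup}. If the
trajectory of a point exists for real times $0\le\tau\le1$, the flow exists for these times near
that point. The \emph{flow of a function} $h$ is the flow of $\{h,-\}$. It preserves the bracket.
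\item[(C)] Germs of complex spaces along two compact subsets of $X$ that are identified along
the intersection glue to a germ along the union. Likewise, compatible germs along the members of
an open covering glue. One glues representatives and shrinks them to obtain a Hausdorff space, as
in the construction of complexifications \cite{WB}.
\end{itemize}

We say that $X$ has \emph{finitely many symplectic leaves} if $X_{red}$ is a finite disjoint union
of connected submanifolds, the leaves, each of which is a difference of closed analytic subsets and
has its tangent spaces spanned by the values of the Hamiltonian vector fields. For a scheme we
require algebraic subsets, and for a germ we require this of a representative.

Let $B_r\subset\IC^n$ be the open ball of radius $r$ about the origin. Suppose that $X$ is a closed
subspace of $B_\rho$, where $0<\rho\le\infty$. We do not assume that the Poisson structure extends
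to the ball. Put $K_r=X\cap\overline B_r$ and $\ell_p=\sum_j\bar p_jz_j$ for $p\in\IC^n$. A radius
$r$ is \emph{regular} if for every $p\in X$ with $|p|=r$ there is an index $i$ with
\begin{equation}\label{eq:Regular}
\{z_i,\ell_p\}(p)\ne0.
\end{equation}
We will work under the following condition on $X$ and a number $r_0\in[0,\rho)$:
\begin{equation*}
(*)\qquad\text{all radii $r$ with $r_0<r<\rho$ are regular.}
\end{equation*}

\begin{lemma}\label{lemma:Regular} --- Assume that $X$ has finitely many symplectic leaves.
\begin{enumerate}
\item If $X$ is a germ at $0\in\IC^n$, a small representative satisfies $(*)$ with $r_0=0$.
\item If $X$ is a closed subscheme of $\IA^n$, then $(*)$ holds with $\rho=\infty$ and some $r_0$.
\item If moreover $X$ is stable under a diagonal $\IC^*$-action with positive weights for which the
bracket is homogeneous, one can take $r_0=0$.
\end{enumerate}
\end{lemma}

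\begin{proof} Condition \eqref{eq:Regular} fails for all $i$ exactly when $p$ is a critical point
of $|z|^2$ on its leaf. In case (1) the critical points on a leaf form a semianalytic set. If they
accumulated at $0$, the curve selection lemma would give an arc of non-zero critical points tending
to $0$. But $|z|^2$ is constant on such an arc. In case (2) the critical values form a
semialgebraic set of measure zero, hence a finite set. In case (3) the group $\IC^*$ permutes the
finitely many leaves and therefore preserves each of them. The action of the positive real numbers
increases $|z|^2$ with non-zero derivative away from the origin.
\end{proof}

\section{Extension along Hamiltonian flows}\label{sec:Flows}

In sections \ref{sec:Flows} to \ref{sec:Kuranishi} we assume that $(*)$ holds.

\begin{theorem}\label{th:Extension} --- For $r_0<r<\rho$ and every germ $T$, the restriction map
$\PD_X(T)\to\PD_{K_r}(T)$ is bijective. If $r_0=0$ and $0\in X$, then
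$\PD_X(T)\to\PD_{\{0\}}(T)$ is bijective as well.
\end{theorem}

We first construct a suitable exhaustion of $X$.

\begin{lemma}\label{lemma:Bumps} --- There are compact sets $K_r=K^0\subset K^1\subset\ldots$, each
the intersection of $X$ with a compact convex subset of $B_\rho$, whose interiors in $X$ cover $X$,
with the following property. For each $j\ge1$ one has $K^j=K^{j-1}\cup C^j$ with $C^j$ compact, and
there is a linear function $h_j$ whose flow $\phi^j_\tau$ is defined on $C^j$ for $0\le\tau\le1$
and satisfies
\begin{equation}\label{eq:Bumps}
\phi^j_\tau(C^j\cap K^{j-1})\subset K^{j-1}\quad(0\le\tau\le1),\qquad
\phi^j_1(C^j)\subset K^{j-1}.
\end{equation}
\end{lemma}

\begin{proof} It suffices to pass from $K_{r_1}$ to $K_{r_2}$ in finitely many such steps whenever
$r\le r_1<r_2<\rho$. Let $\Sigma=\{r_1\le|z|\le r_2\}$. For $p\in X\cap\Sigma$, the flow of a
suitable complex multiple $h$ of a coordinate strictly decreases $|z|^2$ at $p$, by
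\eqref{eq:Regular}. Multiply $h$ by a small positive constant. Then there are a ball $U$ about $p$
and $\delta>0$ such that the flow $\phi_\tau$ is defined on $X\cap U$ for $0\le\tau\le1$, stays in
a compact set, and satisfies $\frac d{d\tau}|\phi_\tau|^2\le-\delta$. For $p\in\Sigma\setminus X$
take a ball $U$ disjoint from $X$. Cover $\Sigma$ by finitely many of these balls
$U_1,\ldots,U_k$, with functions $h_j$ and a common $\delta$. Choose smooth functions $\chi_j\ge0$
with compact support in $U_j$ whose sum is at most $1$ everywhere and equals $1$ on $\Sigma$.

For $\varepsilon>0$ and $r_1^2\le a\le r_2^2-\varepsilon$ put
$$\psi_j=|z|^2-a-\varepsilon(\chi_1+\ldots+\chi_j),\qquad Q_j=\{\psi_j\le0\}.$$
Then $Q_0$ and $Q_k$ are the closed balls of radius $\sqrt a$ and $\sqrt{a+\varepsilon}$. If
$\varepsilon$ is small, independently of $a$, all $\psi_j$ are convex and
$$\tfrac d{d\tau}\,\psi_{j-1}\circ\phi^j_\tau\le-\delta/2\le-\varepsilon
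\quad\text{on }X\cap U_j.$$
The closure $C^j$ of $X\cap(Q_j\setminus Q_{j-1})$ lies in $U_j$, and $\psi_{j-1}\le\varepsilon$ on
$C^j$. So \eqref{eq:Bumps} holds for the sets $X\cap Q_j$. Choose $\varepsilon$ such that
$(r_2^2-r_1^2)/\varepsilon$ is an integer, and let $a=r_1^2,\ r_1^2+\varepsilon,\ldots$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Extension}] The second assertion follows from the first,
since $\PD_{\{0\}}(T)$ is the direct limit of the sets $\PD_{K_r}(T)$ for $r\to0$. In the $j$-th
step of the exhaustion we write $K,C,h,\phi$ for $K^{j-1},C^j,h_j,\phi^j$.

1. \emph{Surjectivity.} Let $\kx$ be a deformation along $K$. By (A), $h$ extends to a function
$\tilde h$ on $\kx$. Let $\kx'$ be the germ of $\kx$ along $\phi_1(C)\subset K$, regarded as a
deformation along $C$ by means of the Poisson isomorphism $\phi_1$. The trajectories that start in
$C\cap K$ stay in $K$. Hence the time one flow of $\tilde h$ is an isomorphism $\kx\to\kx'$ of
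deformations along $C\cap K$. Gluing gives an extension of $\kx$ to $K\cup C$. By induction we get
compatible deformations along all $K^j$, and these glue to a deformation along $X$.

2. \emph{Injectivity.} Let $\kx_0$ and $\kx_1$ be deformations along $X$ that are isomorphic along
$K^0$. Let $\Delta\subset\IC$ be the open disc of radius $2$, with coordinate $s$. We construct by
induction the following data along $K^j\times\overline\Delta$.
\begin{itemize}
\item[(i)] A Poisson deformation $\kz$ of $X\times\IC$ over $T$, where $\IC$ has the zero bracket;
an extension of $s$ to a Casimir function on $\kz$; and isomorphisms of deformations between the
subspaces $\{s=i\}$ and $\kx_i$ along $K^j$, for $i=0,1$.
\item[(ii)] A principal $\IC$-bundle $\kw\to\kz$, trivialised over the central fibre, with a
$\IC$-invariant Poisson structure relative to $T$. We require that $\kw\to\kz$ be a Poisson map,
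that $\{\zeta,s\}=1$ for the fibre coordinate $\zeta$ of every local trivialisation, and that the
central fibre of $\kw$ be the Poisson product $X\times\IC^2$.
\end{itemize}
For $j=0$ take $\kz=\kx_0\times\IC$ and $\kw=\kx_0\times\IC^2$, and use the given isomorphism at
$s=1$.

Suppose the data are given along $K\times\overline\Delta$. By (A) we can extend $h$ to functions
$h^{(i)}$ on $\kx_i$ along all of $X$. The functions $h$, $h^{(0)}$ and $h^{(1)}$ agree on the
intersections of the subspaces $X\times\IC$, $\{s=0\}$ and $\{s=1\}$ of $\kz$. So they define a
function on the union, which extends by (A) to a function $\tilde h$ on $\kz$. Let $\kw'\to\kz'$ be
the germ of $\kw\to\kz$ along $\phi_1(C)\times\overline\Delta$, regarded as a germ along
$C\times\overline\Delta$ by means of $\phi_1$. Identify $\kx_i$ along $C$ with the subspace
$\{s=i\}$ of $\kz'$ by the time one flow of $h^{(i)}$. This defines data (i) and (ii) along
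$C\times\overline\Delta$.

The flow of $\tilde h$ on $\kw$ commutes with the $\IC$-action and covers the flow on $\kz$, so it
exists as long as the latter does. It preserves $s$, it equals $\phi_\tau\times\mathrm{id}$ on
$X\times\IC^2$, and on $\{s=i\}\subset\kz$ it induces the flow of $h^{(i)}$. By \eqref{eq:Bumps}
its time one map identifies the old and the new data along $(C\cap K)\times\overline\Delta$. We
glue them, and this completes the induction.

In the limit we obtain data (i) and (ii) along the Stein space $X\times\Delta$. The local
trivialisations of $\kw$ that extend the given one on the central fibre form a torsor under the
coherent sheaf $\gm\ko_\kz$. By (A) there is a global one, with fibre coordinate $\zeta$. The
derivation $\{\zeta,-\}$ preserves the $\IC$-invariant functions. It therefore defines a vector
field on $\kz$ relative to $T$. This field preserves the bracket, sends $s$ to $1$, and equals
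$\partial/\partial s$ on the central fibre. Its time one flow is an isomorphism $\kx_0\to\kx_1$ of
deformations along $X$.
\end{proof}

\section{Maurer-Cartan elements}\label{sec:MC}

Rescale the coordinates so that $r_0<1<\rho$, and put $B=B_1$ and $K=K_1$. Let $\Gamma_T$ be the
ring of germs of holomorphic functions on $\IC^n\times T$ along $\overline B\times\{0\}$. It is
noetherian \cite{Frisch} and flat over $\ko_{T,0}$, and $\gm\Gamma_T$ lies in its Jacobson radical.
Its finite modules correspond to germs of coherent sheaves. We omit the index $T$ when $T$ is a
reduced point.

Let $I\subset\Gamma$ be the ideal of $X$. Choose a Tate resolution $(R,\partial)$ of $\Gamma/I$.
Thus $R$ is a free graded commutative $\Gamma$-algebra on generators $y_\alpha$, $\alpha>n$, of
negative degrees $|y_\alpha|$, finitely many in each degree, and $\partial$ is a $\Gamma$-linear
derivation of degree $1$ that makes $R$ a resolution of $\Gamma/I$. Put $y_i=z_i$ for $i\le n$, and
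$R_T=\Gamma_T\otimes_\Gamma R$.

For each $\alpha\ge1$ let $\eta_\alpha$ be a variable of degree $1-|y_\alpha|\ge1$. The
\emph{order} of a monomial is the number of its factors $\eta_\alpha$, and its \emph{level} is the
sum of their degrees. The monomials in the $\eta_\alpha$ of level $w$ span a finite dimensional
space $V_w$. The graded algebra $P_T$ of polyvector fields has the components
$$P_T^k=\prod_wR_T^{k-w}\otimes V_w$$
and carries the Schouten bracket
\begin{equation}\label{eq:Schouten}
[f,g]=\sum_\alpha\Big(\pm\frac{\partial f}{\partial\eta_\alpha}\frac{\partial g}{\partial y_\alpha}
\pm\frac{\partial f}{\partial y_\alpha}\frac{\partial g}{\partial\eta_\alpha}\Big).
\end{equation}
The signs are the usual Koszul signs, with $[\eta_\alpha,-]=\partial/\partial y_\alpha$. We write
$f_q$ for the part of order $q$ of $f$, and $F^w$ for the space of elements of level $\ge w$.

Let $f$ have level $w$ and let $g\in P_T^k$ with $k\ge1$. A monomial of $g$ that depends on
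$y_\alpha$ has level at least $k-|y_\alpha|$. So the first term in \eqref{eq:Schouten} has level at
least $w+k-1$. The second has level at least $w$, and only $g_1$ contributes to level $w$. It
follows that the $F^w$ are Lie ideals in $P_T^{\ge1}$, and that for $\pi\in P_T^2$
\begin{equation}\label{eq:Leading}
[\pi,f]\equiv\partial_\pi f\mod F^{w+1}.
\end{equation}
Here $\partial_\pi$ is the derivation of $R_T$ of degree $1$ given by $\pi_1$, acting on the
coefficients in $R_T$. As $R_T^1=0$, the variables $\eta_1,\ldots,\eta_n$ do not occur in $\pi_1$.
Hence $[\pi_1,-]$ is $\Gamma_T$-linear.

The lowest level that occurs in $\pi\in P_T^2$ is $2$. This part has the form
$$\sum_{|y_a|=-1}e_a\eta_a+\Pi,\qquad\Pi=\sum_{i<j\le n}\Pi_{ij}\eta_i\eta_j,
\qquad e_a,\Pi_{ij}\in\Gamma_T.$$
Modulo the ideal generated by the $e_a$, the part of level $3$ of $[\pi,\pi]$ is
\begin{equation}\label{eq:Level3}
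[\Pi,\Pi]\pm2\sum_a[\Pi,e_a]\eta_a.
\end{equation}
This vanishes modulo $(e_a)$ exactly when $\Pi$ induces a Poisson structure on the subspace
defined by the $e_a$. We denote this subspace with its bracket by $X(\pi)$.

Suppose that $[\pi,\pi]\in F^4$, and that modulo $\gm$ the derivation $\partial_\pi$ equals
$\partial$ and $\Pi$ induces the bracket of $X$. The part of order $1$ of $[\pi,\pi]$ is
$[\pi_1,\pi_1]$, so $\partial_\pi^2=0$ on $R_T^{-2}$. The relations between the generators
$\partial y_a$ of $I$ form the module $\partial R^{-2}$, and so they all lift. Thus $X(\pi)$ is
flat over $T$, and it is a Poisson deformation of $X$ along $K$.

The first part of the next lemma is the analytic version of a result in \cite{Fresse,HHS}.

\begin{lemma}\label{lemma:Lifting} ---
\begin{enumerate}
\item There is $\mu\in P^2$ with $[\mu,\mu]=0$, $\partial_\mu=\partial$ and $X(\mu)=X$ near $K$.
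\item Fix $\mu$, and call $\pi\in P_T^2$ a \emph{Maurer-Cartan element} over $T$ if
$[\pi,\pi]=0$ and $\pi\equiv\mu$ modulo $\gm$. Let $\kx\in\PD_K(T)$, let $T'\subset T$ be a closed
subgerm, and let $\pi'$ be a Maurer-Cartan element over $T'$ with $X(\pi')\isom\kx|_{T'}$. Then
$\pi'$ extends to a Maurer-Cartan element $\pi$ over $T$ with $X(\pi)\isom\kx$.
\end{enumerate}
\end{lemma}

\begin{proof} We begin with (2). Let $J$ be the ideal of $T'$. By (A), the coordinates $z_i$ on
$X(\pi')$ extend to $\kx$. They embed a neighbourhood of the compact set $K$ in $\kx$ as a closed
subspace of a neighbourhood of $\overline B\times\{0\}$ in $\IC^n\times T$. Let $A_T$ be the
corresponding quotient of $\Gamma_T$. It is flat over $\ko_{T,0}$.

We first lift $\partial_{\pi'}$. Suppose a lift has been defined on the generators of degree
$\ge-k$ in such a way that
$$R_T^{-k}\to\ldots\to R_T^0\to A_T\to0$$
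is a complex. Its terms are finite over $\Gamma_T$ and flat over $\ko_{T,0}$, and it is exact
modulo $\gm$. By Nakayama's lemma, applied from right to left, it is exact, and the kernel of its
first arrow is flat and commutes with base change. For each generator $y_\alpha$ of degree $-k-1$
we can therefore lift $\partial_{\pi'}y_\alpha$ to this kernel. By induction we obtain $\pi_1$ such
that $(R_T,\partial_\pi)$ is a resolution of $A_T$. By flatness, $JR_T$ is a resolution of $JA_T$.

Choose $\Pi_{ij}\in\Gamma_T$ that lift both $\Pi'_{ij}\in\Gamma_{T'}$ and $\{z_i,z_j\}\in A_T$. This
is possible because these elements agree in $A_T/JA_T$. Lift the remaining coefficients of $\pi'$
arbitrarily. Then $[\pi,\pi]$ has coefficients in $JR_T$ and has no part of order $1$. Suppose that
$[\pi,\pi]\in F^w$, as is the case for $w=3$, and let $c\in JR_T^{3-w}\otimes V_w$ be its part of
level $w$. If $w=3$, the coefficients of $c$ vanish in $A_T$ by \eqref{eq:Level3}. If $w>3$, then
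$\partial_\pi c=0$ by \eqref{eq:Leading} and the identity $[\pi,[\pi,\pi]]=0$. In both cases
$c=2\partial_\pi b$ for some $b\in JR_T^{2-w}\otimes V_w$ without part of order $1$. Since
$[b,b]\in F^{w+1}$, we get $[\pi-b,\pi-b]\in F^{w+1}$. This correction changes neither $\pi_1$, nor
$\Pi$, nor the restriction to $T'$. Induction on $w$ proves (2).

The last paragraph, with $T$ a point, $J=\IC$ and no condition from $\pi'$, proves (1).
\end{proof}

Only finitely many levels will enter the analysis. Put
$$m=n+3,\qquad L^k=P^k/(P^k\cap F^{m+1})\quad(k\ge1),\qquad d=[\mu,-].$$
Each $L^k$ is a free $\Gamma$-module of finite rank with a basis of monomials.

\begin{lemma}\label{lemma:FirstOrder} --- The map $c\mapsto X(\mu+\epsilon c)$ induces a bijection
$H^2(L,d)\to\PD_K(T_\epsilon)$.
\end{lemma}

\begin{proof} By flatness, two cocycles define the same subspace of $\IC^n\times T_\epsilon$ with
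the same bracket if and only if their parts of level $2$ agree modulo $I$. Coboundaries of elements
of $F^2$ do not change this part modulo $I$, by \eqref{eq:Leading}. Coboundaries of elements
$\sum_{i\le n}v_i\eta_i$ of level $1$ correspond to the coordinate changes
$z\mapsto z\pm\epsilon v$. So the map is well defined. It is surjective by Lemma
\ref{lemma:Lifting}.

Every isomorphism of first order deformations is induced by such a coordinate change. So if $c$ and
$c'$ have the same image, we may assume that the part of level $2$ of $c-c'$ has coefficients in
$I=\partial R^{-1}$. We remove it by a coboundary. The lowest part of a cocycle in $F^w$, $w\ge3$,
has $\partial$-closed coefficients of negative degree, so it can be removed in the same way. After
finitely many steps we see that $c-c'$ is a coboundary.
\end{proof}

\begin{remark}\label{rem:Algebraic} --- If $X$ is a closed subscheme of $\IA^n$, both lemmas hold,
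with the same proofs, for algebraic deformations over Artinian bases, with $\IC[z]$ in place of
$\Gamma$. Since $\Gamma$ is flat over $\IC[z]$, the algebraic $R$ and $\mu$ can also be used in the
analytic setting.
\end{remark}

\section{Ellipticity}\label{sec:Elliptic}

Let $E^0$ be the Hilbert space of holomorphic functions on $B$ in which the monomials are
orthogonal and $\|z^\beta\|_0^2=\beta!/|\beta|!$. This is the Drury-Arveson space \cite{Arveson}.
Define $\Lambda z^\beta=(1+|\beta|)z^\beta$, and let $E^s$ be the space with norm
$\|f\|_s=\|\Lambda^sf\|_0$. The inclusion $E^s\to E^{s-1}$ is compact. We recall the other
properties that we need.

The polynomials of degree $k$ in $E^0$ are isometric to the symmetric tensors in
$(\IC^n)^{\otimes k}$, and multiplication is symmetrisation. Hence
$\|fg\|_0\le\|f\|_0\|g\|_0$ and $\sup_B|f|\le\|f\|_0$ for homogeneous $f$ and $g$. For $s\ge1$, the
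sum of the $E^0$-norms of the homogeneous parts of a function is bounded by a multiple of its
$E^s$-norm. By Young's inequality, $E^s$ is then a Banach algebra of continuous functions on
$\overline B$.

If $f$ is homogeneous of degree $k$, then $\|f\|_0^2$ is $\binom{n-1+k}k$ times the mean value of
$|f|^2$ on $\partial B$. So the supremum norm on any larger ball dominates $\|\cdot\|_s$. In
particular $\Gamma\subset E^s$. By Cauchy's estimates the series
\begin{equation}\label{eq:Composition}
f(z+v)=\sum_\beta\frac1{\beta!}\,\frac{\partial^\beta f}{\partial z^\beta}\,v^\beta
\end{equation}
converges in $E^s$ for $s\ge1$, $f\in\Gamma$ and small $v\in(E^s)^n$. Its sum is holomorphic in $v$
and in any parameters on which $f$ depends holomorphically.

Let $Z_j$ be multiplication by $z_j$ on $E^0$. One checks on monomials that
$$Z_j^*=\Lambda^{-1}\frac\partial{\partial z_j},\qquad
Z_j^*Z_i-Z_iZ_j^*=\Lambda^{-1}(\delta_{ij}-Z_iZ_j^*),$$
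that $1-\sum_jZ_jZ_j^*$ has rank one, and that $\Lambda^sZ_j\Lambda^{-s}-Z_j$ is compact for all
integers $s$. Thus, modulo compact operators, the $Z_j$ are commuting normal elements with joint
spectrum in $\partial B$. They define a unital $*$-homomorphism $\kt$ from $C(\partial B)$ to the
algebra of bounded operators on $E^0$ modulo compact ones. Identify all $E^s$ with $E^0$ by the
isometries $\Lambda^s$. Then multiplication by $f\in\Gamma$ on $E^s$, $s\ge1$, has the class
$\kt(f)$, and $\partial/\partial z_j:E^s\to E^{s-1}$ has the class $\kt(\bar z_j)$.

For $k=1,2,3$ let $\kh^k$ be the completion of $L^k$ in which the coefficient of a basis monomial
of order $q$ ranges over $E^{m+1-q}$, different basis monomials being orthogonal. Note that
$1\le q\le m$.

\begin{proposition}\label{prop:Fredholm} --- The maps $d:\kh^1\to\kh^2$ and $d:\kh^2\to\kh^3$ are
bounded and have closed range. There is an orthogonal decomposition
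$$\kh^2=d\kh^1\oplus H\oplus H',\qquad\Ker d=d\kh^1\oplus H,$$
in which $H$ is finite dimensional.
\end{proposition}

\begin{proof} 1. \emph{The symbol.} The operator $D=[\mu_1,-]$ is $\Gamma$-linear and preserves the
order. For $q\ge2$ the derivation $[\mu_q,-]$ raises the order by $q-1$, and it differs from
$\sum_{j\le n}[\mu_q,z_j]\,\partial/\partial z_j$ by a $\Gamma$-linear map. So $d$ is bounded.
Moreover, the terms with $q\ge3$ and the $\Gamma$-linear part of the term with $q=2$ are compact.
Hence $d$ has the class $\kt(\sigma)$, where $\sigma$ is the continuous matrix function on
$\partial B$ with values
$$\sigma_p=D+\theta,\qquad\theta=[\mu_2,\ell_p].$$
Here $\theta$ acts by left multiplication, and all coefficients are evaluated at $p$.

2. \emph{Exactness of the symbol.} Let $P(p)$ be obtained from $P$, in all degrees, by evaluating
the coefficients at $p$. The parts of order $1$ and $2$ of $[\mu,\mu]=0$ and the equation
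$D\ell_p=0$ give $D^2=0$ and $D\theta=0$. As $\theta$ has degree $1$, the map $\sigma_p$ is a
differential on $P(p)$. It preserves the complete filtration $F^w$, and the graded pieces are the
complexes $(R\otimes_\Gamma\IC_p)\otimes V_w$ with differential $\partial$. The cohomology of
$R\otimes_\Gamma\IC_p$ is $\Tor^\Gamma(\Gamma/I,\IC_p)$, and it lies in degrees $\ge-n$. Therefore
$F^{m+1}P(p)$ has no cohomology in degrees less than $m+1-n=4$.

We claim that $P(p)$ is acyclic. If $p\notin X$, all graded pieces are acyclic. If $p\in X$, choose
$i$ as in \eqref{eq:Regular} and let $\iota=[z_i,-]$. This is an odd $\Gamma$-linear derivation. It
anticommutes with $D$ because $Dz_i=0$. So
$$\iota\sigma_p+\sigma_p\iota=\iota(\theta)(p)=\pm\{z_i,\ell_p\}(p)$$
is a non-zero scalar, and the claim follows. The long exact sequence now gives
$H^2(P(p)/F^{m+1})=0$. In other words, the symbol complex of $\kh^1\to\kh^2\to\kh^3$ is exact at
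every point of $\partial B$.

3. It follows that $\sigma\sigma^*+\sigma^*\sigma$ is invertible in degree $2$. So $dd^*+d^*d$ is a
Fredholm operator on $\kh^2$. Let $H$ be its kernel and let $H'$ be the orthogonal complement of
$\Ker d$. Then $d^*$ is bounded below on the closure of $d\kh^1$, and $d$ is bounded below on $H'$.
This gives the assertions.
\end{proof}

Let $\pr:\kh^3\to d\kh^2$ be the orthogonal projection. Elements of $H$ are a priori holomorphic
only on the open ball. The next lemma shows that their classes extend across the sphere.

\begin{lemma}\label{lemma:Regularity} --- The natural map $H^2(L,d)\to H^2(\kh,d)=H$ is surjective.
\end{lemma}

\begin{proof} For $\lambda\in\IC$ near $1$ let $\Psi_\lambda$ be the substitution
$z_j\mapsto\lambda z_j$, $\eta_j\mapsto\lambda^{-1}\eta_j$ for $j\le n$. It preserves the Schouten
bracket. The operators $d_\lambda=[\Psi_\lambda\mu,-]$ form a holomorphic family of complexes on
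the fixed spaces $\kh^k$, with $d_1=d$. If $|\lambda|=1$, then $\Psi_\lambda$ is unitary and
conjugates $d$ to $d_\lambda$, so that $\dim H^2(\kh,d_\lambda)=\dim H$.

For $\lambda$ near $1$ the map $\pr\circ d_\lambda:H'\to d\kh^2$ is an isomorphism. So there is a
unique linear map $a_\lambda:H\to H'$ with $\pr d_\lambda(h+a_\lambda h)=0$. It depends
holomorphically on $\lambda$, and $a_1=0$. Put $b_\lambda h=d_\lambda(h+a_\lambda h)$. The space
$d_\lambda\kh^1$ still projects onto $d\kh^1$. Hence every $d_\lambda$-cocycle is cohomologous to
one in $H\oplus H'$, which has the form $h+a_\lambda h$ with $b_\lambda h=0$. This shows that
$\dim H^2(\kh,d_\lambda)\le\dim\Ker b_\lambda$. Therefore $b_\lambda=0$ for $|\lambda|=1$, and by
the identity theorem $b_\lambda=0$ for all $\lambda$ near $1$.

For real $\lambda>1$, the element $\Psi_\lambda^{-1}(h+a_\lambda h)$ is a $d$-cocycle with
coefficients holomorphic on $B_\lambda$. It lies in $L^2$ and converges to $h$ in $\kh^2$ as
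$\lambda\to1$. So the image of $H^2(L,d)$ is dense in the finite dimensional space $H$.
\end{proof}

\section{Semi-universal Poisson deformations}\label{sec:Kuranishi}

The Sobolev indices were chosen so that the non-linear terms lose no derivatives either.

\begin{lemma}\label{lemma:Bracket} --- The bracket defines bounded bilinear maps
$\kh^2\times\kh^2\to\kh^3$ and $\kh^1_{\ge2}\times\kh^2\to\kh^2$, where $\kh^1_{\ge2}$ is the part
of order $\ge2$.
\end{lemma}

\begin{proof} The bracket of terms of orders $q$ and $q'$ has order $q+q'-1$, and it vanishes in
$L$ unless this is at most $m$. We need its coefficients to lie in $E^{m+2-q-q'}$. The coefficient
of the term of order $q$ is differentiated with respect to $z$ only if the other term contains one
of $\eta_1,\ldots,\eta_n$. In both cases of the lemma this forces $q'\ge2$. The derivative then
lies in $E^{m-q}\subset E^{m+2-q-q'}$. The same holds with the two terms exchanged, and
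$E^{m+2-q-q'}$ is a Banach algebra.
\end{proof}

Consider the equation $\pr[\mu+h+h',\mu+h+h']=0$ for $h\in H$ and $h'\in H'$. Its derivative with
respect to $h'$ at the origin is the isomorphism $2d:H'\to d\kh^2$. By the implicit function
theorem it has a unique small solution $h'=\psi(h)$, where $\psi$ is holomorphic and vanishes to
second order. Put
$$u(h)=\mu+h+\psi(h).$$
Let $M\subset(H,0)$ be the analytic subgerm whose ideal is generated by the compositions of
$h\mapsto[u(h),u(h)]$ with all continuous linear forms on $\kh^3$. These functions vanish to second
order, so $T_0M=H$.

The coefficients of $u$ and $[u,u]$ are holomorphic functions of $(z,h)$ for $z\in B$. For those of
$[u,u]$, all Taylor coefficients with respect to $z$ at any point of $B$ lie in the ideal of $M$.
By Krull's intersection theorem, $[u,u]$ vanishes on $B\times M$ near $B\times\{0\}$. Fix $r'$ with
$r_0<r'<1$. As in section \ref{sec:MC}, we obtain a Poisson deformation
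$$\ku=X(u)\in\PD_{K_{r'}}(M).$$
By Theorem \ref{th:Extension} we may identify the functors $\PD_{K_{r'}}$, $\PD_K$ and $\PD_X$.

\begin{lemma}\label{lemma:KS} --- The map $H^2(L,d)\to H$ and the Kodaira-Spencer map
$H\to\PD_X(T_\epsilon)$ of $\ku$ are bijective.
\end{lemma}

\begin{proof} The second map sends $h$ to $X(\mu+\epsilon h)$. Adding an element of $d\kh^1$ to $h$
does not change this deformation along $K_{r'}$, as in the proof of Lemma \ref{lemma:FirstOrder}.
So the composition of the two maps is the bijection of that lemma. The first map is surjective by
Lemma \ref{lemma:Regularity}. Hence both are bijective.
\end{proof}

\begin{proposition}\label{prop:Gauge} --- To each Maurer-Cartan element $\pi$ over a germ $T$ one
can assign a map $\kappa(\pi):T\to M$ with $\kappa(\pi)^*\ku\isom X(\pi)$, in such a way that
$\kappa(f^*\pi)=\kappa(\pi)\circ f$ for every map of germs $f$.
\end{proposition}

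\begin{proof} We work modulo $F^{m+1}$.

1. \emph{Gauge transformations.} Write a small element of $\kh^1$ as $\gamma=\gamma_1+\gamma'$,
where $\gamma_1=\sum v_\alpha\eta_\alpha$ and $\gamma'\in\kh^1_{\ge2}$. Then $v_\alpha$ has degree
$|y_\alpha|$ and coefficients in $E^m$. Let $\Phi_\gamma$ be the pull-back of polyvector fields
under the coordinate change $y_\alpha\mapsto y_\alpha+v_\alpha$. It acts on the $\eta_\alpha$ by
the inverse transpose of the Jacobian matrix. It sends polyvector fields that are holomorphic on a
fixed neighbourhood of $\overline B$ to polyvector fields on $B$, and it preserves the bracket and
the order.

We have $\partial v_\alpha/\partial y_\beta=0$ if $|y_\beta|<|y_\alpha|$. So the Jacobian matrix is
block triangular, with finite diagonal blocks close to the identity. This has two consequences.
Firstly, $\Phi_\gamma$ preserves the filtration $F^w$. Secondly, for $\alpha>n$ the element
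$\Phi_\gamma\eta_\alpha$ depends only on the part of the matrix with indices $>n$, which contains
no derivatives with respect to $z$. Now let $\pi$ have degree $2$. Recall that $\pi_1$ involves
only $\eta_\alpha$ with $\alpha>n$. By \eqref{eq:Composition}, the coefficients of
$\Phi_\gamma\pi$ lie in $E^m$ for the part of order $1$, and in $E^{m-1}$ otherwise. Hence
$\Phi_\gamma\pi\in\kh^2$.

The derivation $\ad\gamma'$ raises the order, so it is nilpotent. By Lemma \ref{lemma:Bracket},
$$\gamma*\pi:=\exp(\ad\gamma')\,\Phi_\gamma\pi\in\kh^2$$
depends holomorphically on $\gamma$ and on parameters in $\pi$. The operation $\gamma*-$ preserves
the equation $[\pi,\pi]=0$. The derivative of $\gamma\mapsto\gamma*\mu$ at $0$ is $-d$.

2. \emph{Gauge fixing.} Embed $T$ in some $(\IC^k,0)$ and extend the finitely many coefficients of
$\pi$ to holomorphic functions near $\overline B\times\{0\}$ in $\IC^n\times\IC^k$. The map $d$
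sends $(\Ker d)^\perp\subset\kh^1$ isomorphically onto $d\kh^1$. By the implicit function theorem
there is a unique holomorphic germ $\gamma:(\IC^k,0)\to((\Ker d)^\perp,0)$ such that
$$\gamma(t)*\pi(t)=\mu+h(t)+h'(t),\qquad h(t)\in H,\quad h'(t)\in H'.$$

The uniqueness statement of the implicit function theorem also holds for points with values in
Artinian local rings. So on each Artinian subgerm of $T$ the maps $\gamma$, $h$ and $h'$ depend
only on the restriction of $\pi$, and their formation commutes with base change. On such a subgerm
$\gamma*\pi$ satisfies the Maurer-Cartan equation, and hence $h'=\psi(h)$ and $[u(h),u(h)]=0$.
By Krull's intersection theorem, $h$ restricts to a map $\kappa(\pi):T\to M$ that is independent of
the choices and compatible with base change. For the same reason the coefficients of $\gamma*\pi$
and of $u\circ\kappa(\pi)$ agree on $B\times T$ near $B\times\{0\}$. Thus
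$\kappa(\pi)^*\ku=X(\gamma*\pi)$.

3. The map $\exp(\ad\gamma')$ leaves the part of order $1$ unchanged, and in particular the
equations $e_a$. By \eqref{eq:Leading} it changes $\Pi$ only by multiples of the $e_a$. The map
$\Phi_\gamma$ pulls back $\Pi$ and the $e_a$ under $z_i\mapsto z_i+v_i(z,t)$, and multiplies the
vector $(e_a)$ by an invertible matrix. Since $\gamma(0)=0$, this coordinate change is an
isomorphism $X(\gamma*\pi)\to X(\pi)$ of deformations along $K_{r'}$.
\end{proof}

\begin{theorem}\label{th:Star} --- If $(*)$ holds, then $\ku\in\PD_X(M)$ is semi-universal.
\end{theorem}

\begin{proof} Condition (a) is Lemma \ref{lemma:KS}. Regard $\ku$ as a deformation along $K$. By
Lemma \ref{lemma:Lifting} there is a Maurer-Cartan element $\pi_M$ over $M$ with
$X(\pi_M)\isom\ku$. The map $g=\kappa(\pi_M):M\to M$ satisfies $g^*\ku\isom\ku$, so by (a) it is
the identity on $T_0M$. It therefore induces a surjective endomorphism of the noetherian ring
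$\ko_{M,0}$, and so $g$ is an automorphism.

Let $\kx$, $T'\subset T$ and $f'$ be as in condition (b). By Lemma \ref{lemma:Lifting},
$f'^*\pi_M$ extends to a Maurer-Cartan element $\pi$ over $T$ with $X(\pi)\isom\kx$. Put
$f=g^{-1}\circ\kappa(\pi)$. By Proposition \ref{prop:Gauge} we have
$f|_{T'}=g^{-1}\circ g\circ f'=f'$ and $f^*\ku\isom\kappa(\pi)^*\ku\isom\kx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Grauert}] Apply Lemma \ref{lemma:Regular} and Theorem
\ref{th:Star}. For a germ, use in addition the second assertion of Theorem \ref{th:Extension}.
\end{proof}

\section{Symplectic varieties and Slodowy slices}\label{sec:Symplectic}

A symplectic variety has rational singularities \cite[Proposition 1.3]{Beauville} and finitely many
symplectic leaves \cite[Theorem 2.3]{Kaledin}. So Theorem \ref{th:Grauert} applies, and it remains
to prove that classifying maps are unique. The following lemma is the analytic counterpart of the
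lifting property used in \cite[\S2]{Nam1}.

\begin{lemma}\label{lemma:Automorphisms} --- Let $X$ be a Stein open subset of a symplectic
variety, let $\kx$ be a Poisson deformation of $X$ over an Artinian germ $T$, and let
$T'\subset T$ be a closed subgerm. Then every automorphism of the deformation $\kx|_{T'}$ extends
to $\kx$.
\end{lemma}

\begin{proof} Let $\nu:\widetilde X\to X$ be a resolution. Since $R^1\nu_*\ko=0$, the exponential
sequence gives $R^1\nu_*\IZ=0$, and hence $R^1\nu_*\IC=0$. A local vector field on $X$ that
preserves the bracket corresponds to a closed $1$-form on the regular part. On a complex space
with rational singularities, holomorphic forms on the regular part extend to any resolution
\cite[Corollary 1.8]{KS}. So, locally on $X$, our form is the differential of a function on
$\widetilde X$. This function descends by normality. Thus the vector field is locally Hamiltonian.

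Put $A=\ko_{T,0}$, and let $\Theta$ be the sheaf of $A$-linear derivations of $\ko_\kx$ that
preserve the bracket. We have just seen that
$$0\to A\to\ko_\kx\to\Theta\to0$$
is exact if $A=\IC$. By flatness and induction on the length of $A$ it is exact in general. As
$\kx$ is Stein, we obtain an exact sequence
$$H^0(\ko_\kx)\to H^0(\Theta)\to H^1(X,\IC)\otimes A\to0.$$
Restriction to $T'$ is surjective on the outer terms, hence on $H^0(\Theta)$. Finally, the
automorphisms of the deformation are the exponentials of those sections of $\Theta$ that vanish
modulo $\gm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Symplectic}\,(1)] In the case of a germ we replace it by a
small Stein representative, using Theorem \ref{th:Extension}. Let $\ku\in\PD_X(M)$ be
semi-universal, and let $f,g:T\to M$ satisfy $f^*\ku\isom g^*\ku$. We show that $f=g$ by the
argument of Schlessinger \cite{Schlessinger}. By Krull's intersection theorem we may assume that
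$A=\ko_{T,0}$ is Artinian. By induction we may assume that $f=g$ modulo an ideal $J$ of length
one. By Lemma \ref{lemma:Automorphisms} the isomorphism $f^*\ku\isom g^*\ku$ can be chosen to be
the identity modulo $J$. Then the pairs $(f,f)$ and $(f,g)$ induce isomorphic deformations over the
ring $A\times_{A/J}A$. Apply the homomorphism
$$A\times_{A/J}A\to\IC\oplus J\isom\IC[\epsilon]/(\epsilon^2),\qquad(a,b)\mapsto a(0)+(b-a).$$
We find that the tangent vector $g-f$ has trivial Kodaira-Spencer class. Hence $f=g$.
\end{proof}

\begin{lemma}\label{lemma:Comparison} --- For a conical symplectic variety $X$, the natural map
from algebraic to analytic first order Poisson deformations is bijective on isomorphism classes.
\end{lemma}

\begin{proof} Embed $X$ in $\IA^n$ by homogeneous functions of positive weights, and let $-l$ be
the weight of the bracket. By Lemma \ref{lemma:Regular}, $(*)$ holds with $r_0=0$ and
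$\rho=\infty$. Choose the Tate resolution over $\IC[z]$, with homogeneous generators and with
$\partial$ of weight zero. Give $\eta_\alpha$ the weight $l$ minus the weight of $y_\alpha$. Then
the Schouten bracket has weight $-l$. With homogeneous choices, the proof of Lemma
\ref{lemma:Lifting} produces an element $\mu$ of weight $l$ with polynomial coefficients. So $d$
preserves weights.

Let $L_{alg}\subset L$ be the subcomplex with polynomial coefficients. Each $L_{alg}^k$ is the
direct sum of finite dimensional weight spaces, and $\kh^k$ is their orthogonal Hilbert sum. Hence
$H$ is the Hilbert sum of the second cohomology groups of the weight subcomplexes. As $H$ is finite
dimensional, $H^2(L_{alg})\to H$ is bijective. By Lemma \ref{lemma:KS}, so is
$H^2(L_{alg})\to H^2(L)$. By Lemma \ref{lemma:FirstOrder} and Remark \ref{rem:Algebraic} this is
the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Symplectic}\,(2)] The two analytic properties are equivalent
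by Lemma \ref{lemma:Regular}\,(3) and Theorem \ref{th:Extension}. The functor of algebraic Poisson
deformations of $X$ over Artinian bases is prorepresentable \cite[Corollary 2.5]{Nam1}, and the
analytic functor is representable by part (1). A map from a smooth germ to an arbitrary germ,
formal or analytic, is an isomorphism if and only if it is bijective on tangent spaces. So the
given family is formally universal exactly when its algebraic Kodaira-Spencer map is bijective,
and it is analytically universal exactly when its analytic Kodaira-Spencer map is bijective. These
conditions agree by Lemma \ref{lemma:Comparison}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Slodowy}] The variety $S_0$ is a conical symplectic variety
with vertex $x$, and $\varphi_S$ is an algebraic Poisson deformation of $S_0$ over the affine space
$\g\GIT G$ \cite[sections 3 and 5]{LNS}. By Theorem \ref{th:Symplectic}, each of the conditions (2)
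and (3) is equivalent to the formal universality of $\varphi_S$. By Theorem \ref{th:LNS} this is
equivalent to (1).
\end{proof}

\section{Two counterexamples}

We first show that Theorem \ref{th:Slodowy} has no \'etale version. Take $X=S_0$ in the following
proposition. The family obtained has constant classifying map, but it is not \'etale locally
isomorphic to the pull-back of the slice under this map.

\begin{proposition}\label{prop:Etale} --- Every conical symplectic variety $X$ of positive
dimension has an affine algebraic Poisson deformation $\kx\to\IA^1$ that is analytically trivial
along $X$, but is not Poisson isomorphic over $\IA^1$ to $X\times\IA^1$ \'etale locally at any
point.
\end{proposition}

\begin{proof} Let $\omega$ be the symplectic form and $\dim X=2k$. Choose $f,g\in\IC[X]$ with
$df\wedge dg\ne0$. The map $(f,g)$ is smooth on a dense open subset of $X_{reg}$, whose image is
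open in $\IA^2$. After rescaling $g$, this image contains all but finitely many points of the
diagonal. Consider the closed relative form
$$\omega_t=\omega+d\log(1+tf)\wedge d\log(1+tg).$$
We have $\omega_t^k=e\,\omega^k$. By normality, $e$ is regular wherever $(1+tf)(1+tg)\ne0$, and
$e=1$ for $t=0$. Let $\kx\subset X\times\IA^1$ be the affine open subset where $1+tf$, $1+tg$ and
$e$ are invertible. The bracket defined by $\omega_t$ extends to $\kx$ by normality.

Near $X\times\{0\}$ we have $\omega_t=\omega+d\beta$ with $\beta=\log(1+tf)\,d\log(1+tg)$.
Following Moser, define relative vector fields $v_\tau$ for $0\le\tau\le1$ by
$\iota_{v_\tau}(\omega+\tau\,d\beta)=-\beta$. They extend over the singular locus by normality and
vanish for $t=0$. Their flow trivialises $\kx$ along $X$.

The form $\omega$ is the differential of an algebraic $1$-form, because it has positive weight.
Suppose that $\kx$ were \'etale locally trivial at some point. Then $\omega_t$ would be exact over
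a finite extension of the function field of $\kx$. Taking the trace and fixing a general $t$, we
would get $\omega_t=d\alpha$ for a rational $1$-form $\alpha$ on $X$. There is a smooth point of
$X$ where $a=1+tf$ and $b=1+tg$ vanish and form part of a coordinate system. Consider the torus on
which $|a|=\varepsilon_1$, $|b|=\varepsilon_2$ and the other coordinates take small general
constant values. For $0<\varepsilon_2\ll\varepsilon_1\ll1$ it avoids the poles of $\alpha$. But the
integral of $\omega_t$ over it is $(2\pi i)^2$, a contradiction.
\end{proof}

Next we show that the hypothesis of Theorem \ref{th:Grauert} cannot be replaced by Grauert's. The
example is a Poisson version of the classical phenomenon of resonances for plane vector fields
(cf.\ \cite{GvS}).

\begin{proposition}\label{prop:SmallDivisors} --- Consider the Poisson structures
$\pi_\nu=\partial_w\wedge(u\partial_u-\nu v\partial_v)$ on $\IC^3$, and let $\lambda=\sqrt2$. The
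germ of $\pi_\lambda$ at the origin has a one dimensional space of first order Poisson
deformations, but it has no semi-universal analytic Poisson deformation.
\end{proposition}

\begin{proof} First order deformations are classified by the second cohomology of the complex of
convergent polyvector fields with differential $[\pi_\lambda,-]$. The field
$V=u\partial_u-\lambda v\partial_v$ is Hamiltonian, so its Lie derivative is homotopic to zero. It
acts on monomial polyvector fields with eigenvalues $a-\lambda b$, where $a$ and $b$ are the
weights with respect to $u\partial_u$ and $v\partial_v$. For $(a,b)\ne(0,0)$ we have
$|a-\lambda b|\ge1/(|a|+\lambda|b|)$. So the Lie derivative is invertible on the subcomplex of
convergent series without terms of weight $(0,0)$, and this subcomplex is acyclic. The part of
weight $(0,0)$ is $\IC\{w\}\otimes\bigwedge(V,v\partial_v,\partial_w)$, with differential
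$f\xi\mapsto\pm f'\,V\wedge\xi$. Its second cohomology is spanned by
$\partial_w\wedge v\partial_v$. Hence the family $(\pi_\nu)$ over $(\IC,\lambda)$ has bijective
Kodaira-Spencer map. If a semi-universal deformation existed, it would be isomorphic to this
family.

Fix a transcendental number $\vartheta$, and consider the deformation
$\pi'_\nu=\partial_w\wedge V'$ of $\pi_\lambda$ with
$$V'=u\partial_u-(\nu+cg)v\partial_v,\qquad c=\vartheta(\nu-\lambda),\qquad
g=\sum_{a,b\ge1}u^av^b.$$
Suppose that it is induced from $(\pi_\nu)$. Take a rational number $\nu=p/q$ in lowest terms close
to $\lambda$. Then $c$ is transcendental, and the germ of $\pi'_\nu$ at $0$ is isomorphic to the
germ of $\pi_{\nu'}$ at a point of the $w$-axis, for some $\nu'$ close to $\lambda$. Comparison of
the linear parts gives $\nu'=\nu$. So $\pi'_\nu$ has a Casimir function $F$ that equals $u^pv^q$ in
suitable coordinates centred at $0$. The function $F$ is independent of $w$ and satisfies $V'F=0$.
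Therefore it vanishes on $u=0$ and on $v=0$, and its lowest term is killed by the linear part of
$V'$. It follows that $F=u^pv^q\exp(\phi)$ for a power series $\phi(u,v)$ with $V'\phi=qcg$. For
the Taylor coefficients this means
$$(a-\nu b)\,\phi_{ab}=qc\,g_{ab}+c\,(g\,v\partial_v\phi)_{ab}.$$
For $0<a+b<p+q$ the rational number $a-\nu b$ is non-zero, so $\phi_{ab}\in c\,\IQ[c]$ by
induction. For $(a,b)=(p,q)$ we get $0\in qc+c^2\,\IQ[c]$. This is impossible because $c$ is
transcendental.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACET} F.~Ambrosio, G.~Carnovale, F.~Esposito, L.~Topley, \emph{Universal filtered
quantizations of nilpotent Slodowy slices}, arXiv:2005.07599.

\bibitem{AT} F.~Ambrosio, L.~Topley, \emph{Equivariant deformation theory for nilpotent slices in
symplectic Lie algebras}, arXiv:2310.04773.

\bibitem{AG} A.~Andreotti, H.~Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des
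espaces complexes}, Bull. Soc. Math. France 90 (1962), 193--259.

\bibitem{Arveson} W.~Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable operator
theory}, Acta Math. 181 (1998), 159--228.

\bibitem{Beauville} A.~Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000),
541--549.

\bibitem{Boutet} L.~Boutet de Monvel, \emph{On the index of Toeplitz operators of several complex
variables}, Invent. Math. 50 (1979), 249--272.

\bibitem{BM} L.~Boutet de Monvel, B.~Malgrange, \emph{Le th\'eor\`eme de l'indice relatif}, Ann.
Sci. \'Ecole Norm. Sup. 23 (1990), 151--192.

\bibitem{Brieskorn} E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes
du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 279--284.

\bibitem{ES} P.~Etingof, T.~Schedler, \emph{Poisson traces and $D$-modules on Poisson varieties},
Geom. Funct. Anal. 20 (2010), 958--987.

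\bibitem{Fresse} B.~Fresse, \emph{Poisson structures over a complete intersection with isolated
singularities}, arXiv:math/0202038.

\bibitem{Frisch} J.~Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques
complexes}, Invent. Math. 4 (1967), 118--138.

\bibitem{Garay} M.~Garay, \emph{An isochore versal deformation theorem}, Topology 43 (2004),
1081--1088.

\bibitem{GvS} M.~Garay, D.~van Straten, \emph{Versal deformations of vector field singularities},
arXiv:2011.06802.

\bibitem{Grauert} H.~Grauert, \emph{\"Uber die Deformation isolierter Singularit\"aten analytischer
Mengen}, Invent. Math. 15 (1972), 171--198.

\bibitem{HHS} H.-C.~Herbig, D.~Herden, C.~Seaton, \emph{Higher Koszul brackets on the cotangent
complex}, arXiv:2107.04204.

\bibitem{Kaledin} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view},
J. Reine Angew. Math. 600 (2006), 135--156.

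\bibitem{Kaup} W.~Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann.
160 (1965), 72--92.

\bibitem{KS} S.~Kebekus, C.~Schnell, \emph{Extending holomorphic forms from the regular locus of a
complex space to a resolution of singularities}, J. Amer. Math. Soc. 34 (2021), 315--368.

\bibitem{Kuranishi} M.~Kuranishi, \emph{On the locally complete families of complex analytic
structures}, Ann. of Math. 75 (1962), 536--577.

\bibitem{LNS} M.~Lehn, Y.~Namikawa, Ch.~Sorger, \emph{Slodowy slices and universal Poisson
deformations}, Compos. Math. 148 (2012), 121--144, arXiv:1002.4107.

\bibitem{Losev} I.~Losev, \emph{Deformations of symplectic singularities and orbit method for
semisimple Lie algebras}, Selecta Math. 28 (2022), no.~30.

\bibitem{Nam1} Y.~Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math.
J. 156 (2011), 51--85.

\bibitem{Nam2} Y.~Namikawa, \emph{Notes on Poisson deformations of symplectic varieties},
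arXiv:2601.01131.

\bibitem{Schlessinger} M.~Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. 130
(1968), 208--222.

\bibitem{Siu} Y.-T.~Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math.
38 (1976), 89--100.

\bibitem{Slodowy} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture
Notes in Math. 815, Springer, 1980.

\bibitem{WB} H.~Whitney, F.~Bruhat, \emph{Quelques propri\'et\'es fondamentales des ensembles
analytiques-r\'eels}, Comment. Math. Helv. 33 (1959), 132--160.

\end{thebibliography}

\end{document}
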